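\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=30mm, left=30mm, right=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Flow selections for (nonlinear) Fokker--Planck--Kolmogorov equations without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a linear or nonlinear Fokker--Planck--Kolmogorov equation with locally bounded coefficients has a flow of solutions on the set of all initial conditions from which it is solvable. No continuity or ellipticity of the coefficients is needed, and the solution sets need not be compact or closed. This follows from an abstract selection theorem, in which the usual compactness hypothesis is replaced by the removability of a single exceptional time. The flow can be chosen to contain any prescribed solution. We also construct an equation which just fails our integrability condition, is solvable from every initial condition, and has no flow.
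\end{abstract}

\section{Introduction}
Let $\SP$ be the space of subprobability measures on $\R^d$ and let $0<T<\infty$. Given coefficients $a=(a_{ij})$ and $b=(b_i)$, put
\[
\mathcal{L}_{t,\zeta}\varphi(x):=\sum_{i,j}a_{ij}(t,\zeta,x)\partial_{ij}\varphi(x)+\sum_i b_i(t,\zeta,x)\partial_i\varphi(x).
\]
This paper concerns the Cauchy problem for the Fokker--Planck--Kolmogorov equation (FPK equation)
\begin{equation}\label{FPK}
\partial_t\mu_t=\mathcal{L}^*_{t,\mu_t}\mu_t,\qquad \mu_s=\nu,
\end{equation}
where $(s,\nu)\in[0,T)\times\SP$. The problem may have many solutions; see \cite{Lu26} for recent examples. One then tries to choose one solution $\mu^{s,\nu}$ for each initial condition so that
\begin{equation}\label{Flow}
\mu^{s,\nu}_t=\mu_t^{r,\mu^{s,\nu}_r}\qquad\text{for all } s\le r\le t<T.
\end{equation}
Such a choice is called a \textit{flow}. For nonlinear equations, \eqref{Flow} takes the place of the Chapman--Kolmogorov equations, and a flow is the starting point for the construction of nonlinear Markov processes in \cite{RR}.

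The known selection method goes back to the Markov selections of Krylov \cite{Kr73} and of Stroock and Varadhan \cite[Ch.~12]{SV}. One maximizes countably many functionals in turn, and compactness of the solution sets guarantees that some solution survives all steps. Cardona and Kapitanski \cite{CK1,CK2} used this to obtain measurable semiflows for deterministic problems, and versions for fluid equations appear in \cite{BFH,Ba}. For FPK equations, flows were selected by Rehmeier \cite{Re21,Re22}. The main theorem of \cite{Re22}, which is the closest earlier result, gives a flow for every family of solution sets which is stable under restriction and concatenation and consists of compact sets. Compactness is verified there for coefficients continuous in $(\zeta,x)$, and for drifts depending continuously on the density of $\zeta$ if $a$ is nondegenerate, locally Lipschitz in $x$ and independent of $\zeta$. For measurable coefficients, Beznea, C\^impean and R\"ockner \cite{BCR} recently constructed fundamental solution flows relative to a given solution, assuming among other things a restricted form of uniqueness. All general selection theorems known to us rely on compactness. For discontinuous coefficients, however, the solution sets need not even be closed (Example \ref{Ex-noncompact}).

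Here we remove the compactness hypothesis. Our main result, Theorem \ref{Thm-1}, replaces it by the following condition: if a solution is modified again and again on intervals which shrink to one point, then the resulting curve is still a solution. Compactness implies this condition, so Theorem \ref{Thm-1} contains \cite[Thm.~3.1]{Re22}. Unlike compactness, the condition can be checked without passing to a limit inside the coefficients. In Theorem \ref{Thm-2} we derive it from an integrability assumption alone. In particular, if
\begin{equation}\label{Bound}
\int_{B_R}\big(|a(t,\zeta,x)|+|b(t,\zeta,x)|\big)\,d\zeta(x)\le\kappa_R(t)\quad\text{for all }t,\zeta,R,\qquad\text{with }\kappa_R\in L^1(0,T),
\end{equation}
then \textit{existence of solutions implies existence of a flow}. The coefficients may be degenerate and discontinuous in all variables. This statement becomes false if $\kappa_R(t)$ is replaced by $C/t$ (Proposition \ref{Prop-counter}). Theorem \ref{Thm-3} extends the characterization of well-posedness in \cite[Thm.~3.2]{Re22} to our setting.

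As in Krylov's method, we fix the value of the selected solution at one rational time after another. We do so by minimizing ordinal-valued labels, so minimizers always exist. The difficulty is that the selected values need not lie on a solution. To overcome it, we attach a solution to every labelled measure and let the labels at each new time be inherited along these solutions. The labels of the selected values then decrease in time, and wherever they are constant, these values follow an attached solution. Well-foundedness leaves only isolated exceptional times to be crossed. The use of a well-ordering to produce a monotone ordinal function of time is borrowed from the prediction strategy of Hardin and Taylor \cite{HT}. The proof uses the axiom of choice. In contrast to \cite{CK1,CK2}, we do not obtain Borel dependence on $\nu$, which is impossible in our generality (Remark \ref{Rem-Borel}), and we make no claim about time-homogeneity.

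Section 2 contains the definitions. In Section 3 we state and prove the main results. Section 4 gives applications to linear and nonlinear equations, and Section 5 contains the equation without a flow.

\section{Notation and definitions}
\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $B_R$ for the open ball of radius $R$ around $0$. The space $\SP$ carries the vague topology, in which it is compact and metrizable. Its subset of probability measures is $\mathcal{P}$. Curves are defined on intervals $[s,T)$, so they include their initial value. For $s\le r<T$, the restriction of a curve $\mu$ to $[r,T)$ is $\mu|_r$. If $\eta$ is a curve on $[r,T)$ with $\eta_r=\mu_r$, then $\mu\circ_r\eta$ is the curve which equals $\mu$ on $[s,r]$ and $\eta$ on $[r,T)$.

\subsection{Definitions: FPK equations and solution flows}
The coefficients are defined on $(0,T)\times\mathcal{S}_0\times\R^d$ for some set $\mathcal{S}_0\subseteq\SP$, and $a$ is symmetric and nonnegative definite. Whenever the integrand is Borel, set
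\[
\Gamma_R(t,\zeta):=\int_{B_R}\big(|a(t,\zeta,x)|+|b(t,\zeta,x)|\big)\,d\zeta(x).
\]
The next two definitions are those of \cite{Re22}.

\begin{dfn}\label{Def-sol}
Let $\mu:[s,T)\to\SP$ be vaguely continuous with $\mu_s=\nu$. Suppose $\mu$ agrees $dt$-a.e.\ with an $\mathcal{S}_0$-valued curve $\tilde\mu$ for which $a(t,\tilde\mu_t,x)$ and $b(t,\tilde\mu_t,x)$ are Borel in $(t,x)$. Then $\mu$ is a \textit{solution} to \eqref{FPK} if
\begin{enumerate}
\item[(i)] $\int_s^T\Gamma_R(t,\tilde\mu_t)\,dt<\infty$ for all $R>0$;
\item[(ii)] $\int\varphi\,d\mu_t=\int\varphi\,d\nu+\int_s^t\int\mathcal{L}_{r,\tilde\mu_r}\varphi\,d\mu_r\,dr$ for all $\varphi\in C_c^2(\R^d)$ and $t\in(s,T)$.
\end{enumerate}
The set of solutions is denoted by $\M_{s,\nu}$. Inside time integrals we write $\mu$ for $\tilde\mu$.
\end{dfn}

\begin{dfn}\label{Def-adm}
A family $\A=\{\A_{s,\nu}\}_{(s,\nu)\in[0,T)\times\SP}$ of sets $\A_{s,\nu}\subseteq\M_{s,\nu}$ is \textit{flow-admissible} if, for all $\mu\in\A_{s,\nu}$ and $r\in(s,T)$,
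\begin{enumerate}
\item[(a)] $\mu|_r\in\A_{r,\mu_r}$;
\item[(b)] $\mu\circ_r\eta\in\A_{s,\nu}$ for every $\eta\in\A_{r,\mu_r}$.
\end{enumerate}
Put $A_s:=\{\nu:\A_{s,\nu}\neq\emptyset\}$, and call $(s,\nu)$ \textit{admissible} if $\nu\in A_s$. A \textit{flow with respect to} $\A$ is a choice of $\mu^{s,\nu}\in\A_{s,\nu}$, for all admissible $(s,\nu)$, which satisfies \eqref{Flow}. It is \textit{entire} if $A_s=\SP$ for all $s$.
\end{dfn}

The family $\M=\{\M_{s,\nu}\}$ is always flow-admissible. The following property is our substitute for compactness.

\begin{dfn}\label{Def-R}
A flow-admissible family $\A$ has \textit{removable exceptional times}, or \textit{property} (R), if the following holds. Let $(s,\nu)$ be admissible, let $\tau\in[s,T]$ and $0<\delta_n\downarrow0$, and let $\mu^n\in\A_{s,\nu}$ satisfy
\begin{equation}\label{R-hyp}
\mu^{n+1}_t=\mu^n_t\quad\text{whenever }|t-\tau|\ge\delta_n,\qquad n\in\mathbb{N}.
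\end{equation}
Then there is $\mu\in\A_{s,\nu}$ such that
\begin{equation}\label{R-concl}
\mu_t=\mu^n_t\quad\text{whenever }|t-\tau|\ge\delta_n,\qquad n\in\mathbb{N}.
\end{equation}
\end{dfn}

\section{Main results and proofs}
\begin{theorem}\label{Thm-1}
Let $\A$ be a flow-admissible family with property \textup{(R)}. Then there exists a flow with respect to $\A$. Moreover, for any admissible $(s_0,\nu_0)$ and any $\gamma\in\A_{s_0,\nu_0}$, the flow can be chosen such that $\mu^{s_0,\nu_0}=\gamma$.
\end{theorem}

\begin{theorem}\label{Thm-2}
Let $\mathcal{C}_t\subseteq\mathcal{S}_0$, $t\in(0,T)$, be arbitrary sets, and let
\[
\A_{s,\nu}:=\{\mu\in\M_{s,\nu}:\mu_t\in\mathcal{C}_t\text{ for a.e. }t\in(s,T)\}.
\]
Assume that for all admissible $(s,\nu)$, all $\tau\in[s,T]$ and all $R>0$,
\begin{equation}\label{UI}
\lim_{\delta\to0}\ \sup_{\mu\in\A_{s,\nu}}\int_{(s,T)\cap(\tau-\delta,\tau+\delta)}\Gamma_R(t,\mu_t)\,dt=0.
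\end{equation}
Then $\A$ is flow-admissible and has property \textup{(R)}, so Theorem \ref{Thm-1} applies. This holds in particular if for each $R$ there is $\kappa_R\in L^1(0,T)$ with $\Gamma_R(t,\zeta)\le\kappa_R(t)$ for all $t$ and all $\zeta\in\mathcal{C}_t$.
\end{theorem}

\begin{theorem}\label{Thm-3}
For a family $\A$ as in Theorem \ref{Thm-1}, the flow with respect to $\A$ is unique if and only if every set $\A_{s,\nu}$ has at most one element.
\end{theorem}

\begin{rem}\label{Rem-compact}
In \cite[Thms.~3.1, 3.2]{Re22}, each nonempty $\A_{s,\nu}$ is assumed to be compact for pointwise convergence on $(s,T)$, with respect to a Hausdorff topology on a subset of $\SP$ which is at least as fine as the vague one. This implies (R). Indeed, under \eqref{R-hyp} the sets
\[
\{\mu\in\A_{s,\nu}:\mu_t=\mu^n_t\text{ whenever }|t-\tau|\ge\delta_n\}
\]
are nonempty, closed and decreasing in $n$, so they have a common element. The converse fails by Example \ref{Ex-noncompact}.
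\end{rem}

We prepare the proof of Theorem \ref{Thm-1} with four lemmas. The first is the usual step of Krylov's method, with an ordinal-valued functional.

\begin{lem}\label{Lem-step}
Let $\mathcal{B}$ be flow-admissible with the same admissible initial conditions as $\A$. Let $q\in(0,T)$, and let $f$ be an injective map from $A_q$ to the ordinals. For $s<q$, let $\mathcal{B}'_{s,\nu}$ be the set of minimizers of $\mu\mapsto f(\mu_q)$ in $\mathcal{B}_{s,\nu}$. For $s\ge q$, let $\mathcal{B}'_{s,\nu}:=\mathcal{B}_{s,\nu}$. Then $\mathcal{B}'$ is flow-admissible with the same admissible initial conditions, and for $s\le q$ all curves in $\mathcal{B}'_{s,\nu}$ agree at time $q$.
\end{lem}
\begin{proof}
Minimizers exist because the ordinals are well-ordered, and they agree at $q$ because $f$ is injective. We check (a) and (b) for $\mu\in\mathcal{B}'_{s,\nu}$ and $r>s$. Both are clear if $r\ge q$, so let $r<q$. For $\eta\in\mathcal{B}_{r,\mu_r}$ we have $\mu\circ_r\eta\in\mathcal{B}_{s,\nu}$, hence $f(\mu_q)\le f(\eta_q)$. Thus $\mu|_r\in\mathcal{B}'_{r,\mu_r}$. Consequently every $\eta\in\mathcal{B}'_{r,\mu_r}$ satisfies $\eta_q=\mu_q$, which gives $\mu\circ_r\eta\in\mathcal{B}'_{s,\nu}$.
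\end{proof}

Enumerate $Q:=\mathbb{Q}\cap[0,T)$ without repetitions as $q_0=0,q_1,q_2,\dots$, and put $Q_n:=\{q_0,\dots,q_n\}$. The points of $Q_n$ cut $[0,T)$ into intervals of the form $[p,p')$, which we call the \textit{cells} of $Q_n$. The next lemma constructs the \textit{labels} $f_q(\zeta)$ together with the solutions $g^n[p,\zeta]$ along which they are inherited. We call these solutions \textit{guides}.

\begin{lem}\label{Lem-labels}
Let $\A$ be flow-admissible. There are flow-admissible families $\A=\A^0\supseteq\A^1\supseteq\cdots$ with the same admissible initial conditions, injective maps $f_q$ from $A_q$ to the ordinals for $q\in Q$, and curves $g^n[p,\zeta]\in\A^n_{p,\zeta}$ for $n\ge0$, $p\in Q_n$, $\zeta\in A_p$, with the following properties.
\begin{enumerate}
\item[(i)] For $n\geq1$, $\A^n$ is obtained from $\A^{n-1}$ by Lemma \ref{Lem-step} with $q=q_n$ and $f=f_{q_n}$. In particular, all curves in $\A^n_{s,\nu}$ agree on $Q_n\cap[s,T)$.
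\item[(ii)] If $p<p'$ are in $Q_n$ and $\mu\in\A^n_{p,\zeta}$, then $f_{p'}(\mu_{p'})\le f_p(\zeta)$.
\item[(iii)] Let $n\ge1$, let $I=[p,p')$ be a cell of $Q_{n-1}$, and let $\zeta\in A_p$. If $q_n\notin I$, then $g^n[p,\zeta]=g^{n-1}[p,\zeta]$ on $I$. If $q_n\in I$, and if the common value $\zeta'$ at $q_n$ of the curves in $\A^n_{p,\zeta}$ satisfies $f_{q_n}(\zeta')=f_p(\zeta)$, then
\[
g^n[p,\zeta]=g^{n-1}[p,\zeta]\quad\text{and}\quad g^n[q_n,\zeta']=g^{n-1}[p,\zeta]\big|_{q_n}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $n=0$, take any injection $f_0$ of $A_0$ into the ordinals and any $g^0[0,\zeta]\in\A_{0,\zeta}$. Suppose stage $n-1$ is complete. Write $q:=q_n$, and let $[u,v)$ be the cell of $Q_{n-1}$ containing $q$, so that $u<q<v\le T$.

\textit{Labels and guides at time $q$.} Call $\zeta'\in A_q$ \textit{inherited} if $\zeta'=g^{n-1}[u,\zeta]_q$ for some $\zeta\in A_u$. Among these $\zeta$, the one with the least label $f_u(\zeta)$ is the \textit{parent} of $\zeta'$. If $\zeta'$ has parent $\zeta$, set
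\[
f_q(\zeta'):=f_u(\zeta),\qquad g^n[q,\zeta']:=g^{n-1}[u,\zeta]\big|_q.
\]
Give the remaining $\zeta'\in A_q$ pairwise distinct labels which exceed all values of all $f_p$, $p\in Q_{n-1}$, and give them arbitrary guides $g^n[q,\zeta']\in\A^{n-1}_{q,\zeta'}$. Distinct inherited measures have distinct parents, so $f_q$ is injective. By construction,
\begin{equation}\label{inherit}
f_q\big(g^{n-1}[u,\zeta]_q\big)\le f_u(\zeta)\qquad\text{for all }\zeta\in A_u.
\end{equation}
Define $\A^n$ by (i). Since $\A^n_{q,\zeta'}=\A^{n-1}_{q,\zeta'}$, the guides just chosen belong to $\A^n$.

\textit{Guides at times $p\in Q_{n-1}$.} If $g^{n-1}[p,\zeta]\in\A^n_{p,\zeta}$, set $g^n[p,\zeta]:=g^{n-1}[p,\zeta]$. This is always the case for $p>q$. Otherwise $p\le u$. We then choose $\eta\in\A^n_{p,\zeta}$ and set
\[
g^n[p,\zeta]:=g^{n-1}[p,\zeta]\circ_u(\eta|_u).
\]
The two curves agree at $u\in Q_{n-1}$, since both lie in $\A^{n-1}_{p,\zeta}$. Their concatenation lies in $\A^{n-1}_{p,\zeta}$ and takes the minimizing value $\eta_q$ at $q$, so it lies in $\A^n_{p,\zeta}$.

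\textit{Proof of (ii).} By stability under restriction, it suffices to treat neighbouring points of $Q_n$. Since $\A^n\subseteq\A^{n-1}$, only the pair $(u,q)$ and, if $v<T$, the pair $(q,v)$ are new. For $\mu\in\A^n_{u,\zeta}$, minimality and \eqref{inherit} give
\[
f_q(\mu_q)\le f_q\big(g^{n-1}[u,\zeta]_q\big)\le f_u(\zeta).
\]
Now let $v<T$ and $\mu\in\A^n_{q,\zeta'}$. If $\zeta'$ is not inherited, then $f_q(\zeta')$ exceeds every value of $f_v$. If $\zeta'$ has parent $\zeta$, then (i) gives $\mu_v=g^n[q,\zeta']_v=g^{n-1}[u,\zeta]_v$. Hence $f_v(\mu_v)\le f_u(\zeta)=f_q(\zeta')$ by (ii) at stage $n-1$.

\textit{Proof of (iii).} Guides starting after $q$ are unchanged, and guides starting before $u$ are unchanged up to time $u$. This proves the first assertion. In the second, $p=u$. The equality $f_q(\zeta')=f_u(\zeta)$ forces $\zeta'$ to be inherited, and its parent is $\zeta$ because $f_u$ is injective. This gives the formula for $g^n[q,\zeta']$. It also shows that $g^{n-1}[u,\zeta]$ takes the minimizing value $\zeta'$ at $q$, so this guide is kept.
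\end{proof}

For the next two lemmas, fix these objects and an admissible $(s,\nu)$. Put $\xi_s:=\nu$. For $q\in Q\cap(s,T)$, let $\xi_q$ be the common value at $q$ of the curves in $\A^n_{s,\nu}$, where $n$ is so large that $q\in Q_n$. This does not depend on $n$. Set
\[
\lambda(q):=f_q(\xi_q),\quad q\in Q\cap(s,T),\qquad\qquad S:=\{s,T\}\cup\big(Q\cap(s,T)\big).
\]
An \textit{$S$-interval} is an interval $[u,v]$ with $u<v$ in $S$. We call it \textit{good} if there is $\eta\in\A_{u,\xi_u}$ with $\eta_q=\xi_q$ for all $q\in Q\cap[u,v]$. By (a), an $S$-interval contained in a good one is good. By (b), if $[u,v]$ and $[v,w]$ are good, then so is $[u,w]$. Our aim is to show that $[s,T]$ is good.

\begin{lem}\label{Lem-constant}
The function $\lambda$ is nonincreasing. If $u<v$ are in $Q\cap(s,T)$ and $\lambda(u)=\lambda(v)$, then $[u,v]$ is good.
\end{lem}
\begin{proof}
If $p<p'$ are in $Q_n\cap(s,T)$, then restricting a curve from $\A^n_{s,\nu}$ to $[p,T)$ shows that
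\begin{equation}\label{common}
\xi_{p'}\text{ is the common value at $p'$ of the curves in }\A^n_{p,\xi_p}.
\end{equation}
So monotonicity follows from Lemma \ref{Lem-labels}(ii).

Let $\lambda(u)=\lambda(v)$. Then $\lambda$ is constant on $Q\cap[u,v]$. Choose $N$ with $u,v\in Q_N$. Since adjacent good intervals can be joined, we may assume that $[u,v)$ is a cell of $Q_N$. Put $g:=g^N[u,\xi_u]$. We claim that for all $n\ge N$,
\[
g^n[p,\xi_p]=g\ \text{ on }[p,p')\qquad\text{for every cell $[p,p')\subseteq[u,v)$ of $Q_n$}.
\]
This holds for $n=N$. Assume it for $n-1$, and let $I=[p,p')\subseteq[u,v)$ be a cell of $Q_{n-1}$. If $q_n\notin I$, then $I$ is a cell of $Q_n$, and the first part of Lemma \ref{Lem-labels}(iii) gives the claim on $I$. If $q_n\in I$, then the second part applies with $\zeta=\xi_p$ and $\zeta'=\xi_{q_n}$, by \eqref{common} and because $\lambda(q_n)=\lambda(p)$. It gives the claim on $[p,q_n)$ and on $[q_n,p')$.

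Evaluating the claim at left endpoints yields $g_p=\xi_p$ for all $p\in Q\cap[u,v)$. Finally, $g_v=\xi_v$ by \eqref{common}.
\end{proof}

Property (R) is used only in the following lemma.

\begin{lem}\label{Lem-cross}
Suppose $\A$ has property \textup{(R)}. Let $u\in S\setminus\{T\}$ and $\tau\in[u,T]$. If every $S$-interval contained in $[u,T]\setminus\{\tau\}$ is good, then $[u,T]$ is good.
\end{lem}
\begin{proof}
Choose $u_k\in Q\cap(u,\tau)$ with $u_k\uparrow\tau$, or put $u_k:=u$ if $\tau=u$. Choose $v_k\in Q\cap(\tau,T)$ with $v_k\downarrow\tau$, or put $v_k:=T$ if $\tau=T$. For fixed $k$ and large $n$, a curve in $\A^n_{s,\nu}$ takes the value $\xi_{u_k}$ at $u_k$ and, if $v_k<T$, the value $\xi_{v_k}$ at $v_k$. Use such a curve between $u_k$ and $v_k$. Each of the intervals $[u,u_k]$ and $[v_k,T]$ is good or a single point. So concatenation gives $\mu^k\in\A_{u,\xi_u}$ with
\[
\mu^k_q=\xi_q\qquad\text{for all }q\in Q\cap\big([u,u_k]\cup[v_k,T)\big).
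\]
By continuity, $\mu^{k+1}=\mu^k$ on $[u,u_k]\cup[v_k,T)$. Thus \eqref{R-hyp} holds with $\delta_k:=v_k-u_k$, and (R) yields $\mu\in\A_{u,\xi_u}$ with $\mu_q=\xi_q$ for all $q\in Q\cap[u,T)$, $q\neq\tau$. This proves the lemma if $\tau=u$ or $\tau\notin Q$.

In the remaining case $\tau\in Q\cap(u,T)$, and the hypothesis also holds with $u$ replaced by $\tau$. By the case already settled, $[\tau,T]$ is good. Hence $\xi_q\to\xi_\tau$ as $q\downarrow\tau$ in $Q$. Since $\mu$ is continuous, $\mu_\tau=\xi_\tau$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-1}]
Fix an admissible $(s,\nu)$ and let
\[
\tau:=\inf\{u\in S\setminus\{T\}:[u,T]\text{ is good}\},\qquad\inf\emptyset:=T.
\]
Every $S$-interval contained in $(\tau,T]$ is good. Suppose that $\tau>s$. The ordinal-valued function $\lambda$ attains its minimum over $Q\cap(s,\tau)$ at some point $u$. Being nonincreasing, it is constant on $Q\cap[u,\tau)$. By Lemma \ref{Lem-constant}, every $S$-interval contained in $[u,\tau)$ is good. Lemma \ref{Lem-cross} now shows that $[u,T]$ is good, which contradicts $u<\tau$. Hence $\tau=s$, and Lemma \ref{Lem-cross} with $u=s$ shows that $[s,T]$ is good.

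So there is $\mu^{s,\nu}\in\A_{s,\nu}$ with $\mu^{s,\nu}_q=\xi_q$ for all $q\in Q\cap[s,T)$. It takes the minimizing value at each $q_n>s$, so by induction it lies in every $\A^n_{s,\nu}$. Any curve lying in all these sets agrees with it on $Q\cap[s,T)$, hence everywhere. Therefore
\[
\bigcap_{n\ge0}\A^n_{s,\nu}=\{\mu^{s,\nu}\}\qquad\text{for every admissible }(s,\nu).
\]
For $r\in(s,T)$, the curve $\mu^{s,\nu}|_r$ lies in $\A^n_{r,\mu^{s,\nu}_r}$ for all $n$, because each $\A^n$ is flow-admissible. So it equals $\mu^{r,\mu^{s,\nu}_r}$, which is \eqref{Flow}.

Now let $\gamma\in\A_{s_0,\nu_0}$ be given. For admissible $(s,\nu)$, put
\[
\sigma=\sigma(s,\nu):=\inf\{t\in[\max(s,s_0),T):\mu^{s,\nu}_t=\gamma_t\},\qquad\inf\emptyset:=T.
\]
If $\sigma<T$, the infimum is attained by continuity, and we set $\hat\mu^{s,\nu}:=\mu^{s,\nu}\circ_\sigma(\gamma|_\sigma)\in\A_{s,\nu}$. Otherwise set $\hat\mu^{s,\nu}:=\mu^{s,\nu}$. Then $\hat\mu^{s_0,\nu_0}=\gamma$. If $s\le r<\sigma$, the flow property of $\{\mu^{s,\nu}\}$ gives $\sigma(r,\mu^{s,\nu}_r)=\sigma$, and so $\hat\mu^{s,\nu}|_r=\hat\mu^{r,\hat\mu^{s,\nu}_r}$. If $r\ge\sigma$, both of these curves equal $\gamma|_r$. Hence $\{\hat\mu^{s,\nu}\}$ is a flow.
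\end{proof}

Theorem \ref{Thm-2} rests on the following observation.

\begin{lem}\label{Lem-glue}
Let $\mu^n\in\M_{s,\nu}$ satisfy \eqref{R-hyp}, and put $I_\delta:=(s,T)\cap(\tau-\delta,\tau+\delta)$. Suppose that for every $R>0$,
\[
\omega_R(\delta):=\sup_n\int_{I_\delta}\Gamma_R(t,\mu^n_t)\,dt\longrightarrow0\qquad\text{as }\delta\to0.
\]
Then there is $\mu\in\M_{s,\nu}$ such that \eqref{R-concl} holds and $\mu^n_t\to\mu_t$ vaguely for every $t\in[s,T)$.
\end{lem}
\begin{proof}
For $t\neq\tau$, define $\mu_t$ by \eqref{R-concl}. The set $(s,T)\setminus\{\tau\}$ is a countable disjoint union of Borel sets, on each of which $\mu$ equals one of the $\mu^n$. Patching the versions $\tilde\mu^n$ along this partition, and using $\tilde\mu^1$ at $\tau$, gives a version $\tilde\mu$ as in Definition \ref{Def-sol}. By Fatou's lemma, $\int_{I_\delta}\Gamma_R(t,\mu_t)\,dt\le\omega_R(\delta)$. Since $\mu=\mu^n$ on $(s,T)\setminus I_{\delta_n}$, Definition \ref{Def-sol}(i) follows.

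Let $\varphi\in C^2_c(\R^d)$ be supported in $B_R$, and let $C_\varphi$ bound $|\nabla\varphi|$ and $|D^2\varphi|$. The function
\[
F_\varphi(t):=\int\varphi\,d\nu+\int_s^t\int\mathcal{L}_{r,\mu_r}\varphi\,d\mu_r\,dr
\]
is continuous. Its integrand agrees with the corresponding one for $\mu^n$ outside $I_{\delta_n}$, so
\[
\sup_{t\in[s,T)}\Big|\int\varphi\,d\mu^n_t-F_\varphi(t)\Big|\le2C_\varphi\,\omega_R(\delta_n)\longrightarrow0.
\]
If $\tau<T$, this and the compactness of $\SP$ show that $\mu^n_\tau$ has a vague limit, which we call $\mu_\tau$. Then $\int\varphi\,d\mu_t=F_\varphi(t)$ for all $t\in[s,T)$ and all $\varphi\in C_c^2(\R^d)$. Hence $\mu$ is vaguely continuous, starts at $\nu$, and satisfies Definition \ref{Def-sol}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-2}]
The constraint ``$\mu_t\in\mathcal{C}_t$ for a.e.\ $t$'' is preserved by restriction and concatenation, so $\A$ is flow-admissible. If $\mu^n\in\A_{s,\nu}$ satisfy \eqref{R-hyp}, then \eqref{UI} and Lemma \ref{Lem-glue} give $\mu\in\M_{s,\nu}$ with \eqref{R-concl}. A countable union of null sets is null, so $\mu_t\in\mathcal{C}_t$ for a.e.\ $t$. This proves (R). An integrable bound $\kappa_R$ clearly implies \eqref{UI}.
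\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-3}]
If some $\A_{s,\nu}$ contains two solutions, then each of them belongs to a flow by Theorem \ref{Thm-1}, and these flows differ. The converse is obvious.
\end{proof}

\begin{rem}
The proof of Theorem \ref{Thm-1} uses only (a), (b), (R) and the fact that the curves are continuous with values in a Hausdorff space. It therefore applies to other evolution problems. For example, let $F(t,x)\subseteq\R^d$ be arbitrary sets whose elements have norm at most $\kappa(t)$, where $\kappa\in L^1(0,T)$. The absolutely continuous solutions of $\dot x\in F(t,x)$ satisfy $|x(t)-x(r)|\le\int_r^t\kappa$, which gives (R). So this inclusion has a flow on the set of all initial conditions from which it has a solution up to time $T$.
\end{rem}

\begin{rem}\label{Rem-Borel}
In Theorem \ref{Thm-2} there may be no flow which is Borel in $\nu$, even for bounded Borel coefficients and Borel constraints. There is a Borel set $P\subseteq[0,1]\times[1,2]$ which projects onto $[0,1]$ but does not contain the graph of any Borel function on $[0,1]$; see \cite[Sect.~18]{Ke}. Let $d=2$ and $a=0$. Let $b(t,x)=(0,x_2/t)$ if $t\le x_2\le2t$, and $b=0$ otherwise. Take $\mathcal{C}_t=\{\delta_{(y,tz)}:(y,z)\in P\}$. For $y\in[0,1]$, the set $\A_{0,\delta_{(y,0)}}$ consists of the curves $t\mapsto\delta_{(y,tz)}$ with $(y,z)\in P$. No choice of one such curve for each $y$ is Borel.
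\end{rem}

\section{Applications}
In each application we verify property (R). So in each of them the flow can be chosen to contain a given solution, and Theorem \ref{Thm-3} holds.

\subsection{Linear equations}
Let $\mathcal{S}_0=\SP$, and let $a$ and $b$ be Borel functions of $(t,x)$.

\medskip\noindent
\textbf{Assumption A.} For each $R>0$ there is $\kappa_R\in L^1(0,T)$ with $|a(t,x)|+|b(t,x)|\le\kappa_R(t)$ on $(0,T)\times B_R$.

\begin{prop}\label{Prop-lin}
Suppose Assumption A holds.
\begin{enumerate}
\item[(i)] There is a flow with respect to $\M$. In particular, an entire flow exists if and only if all sets $\M_{s,\nu}$ are nonempty.
\item[(ii)] Let $\mathcal{K}\subseteq\SP$ and $\A_{s,\nu}:=\{\mu\in\M_{s,\nu}:\mu_t\in\mathcal{K}\text{ for all }t\in[s,T)\}$. Suppose the vague closure of $\{\mu_t:\mu\in\A_{s,\nu}\}$ lies in $\mathcal{K}$ for all $s\le t<T$ and all $\nu$. Then there is a flow with respect to $\A$.
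\end{enumerate}
\end{prop}
\begin{proof}
Assumption A implies \eqref{Bound}, so (i) is Theorem \ref{Thm-2} with $\mathcal{C}_t=\mathcal{S}_0$. The family in (ii) is flow-admissible. For a sequence in $\A_{s,\nu}$ satisfying \eqref{R-hyp}, the pointwise limit given by Lemma \ref{Lem-glue} takes values in $\mathcal{K}$. Hence (R) holds and Theorem \ref{Thm-1} applies.
\end{proof}

Part (ii) gives flows of probability solutions. It applies with $\mathcal{K}=\mathcal{P}$ if the sets $\{\mu_t:\mu\in\A_{s,\nu}\}$ are tight. It also applies with $\mathcal{K}=\{\zeta\in\mathcal{P}:\int\psi\,d\zeta<\infty\}$, where $\psi\geq0$ is continuous with compact sublevel sets, provided that
\begin{equation}\label{Lyap}
\sup_{\mu\in\A_{s,\nu}}\int\psi\,d\mu_t<\infty\qquad\text{for all admissible $(s,\nu)$ and all }t\in[s,T).
\end{equation}
Indeed, \eqref{Lyap} implies tightness, and $\zeta\mapsto\int\psi\,d\zeta$ is lower semicontinuous. Thus the continuity in $x$ assumed throughout \cite[Sect.~4.1]{Re22} is not needed for the selection. Without it, compactness can fail.

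\begin{exa}\label{Ex-noncompact}
Let $d=1$ and $a=0$. Let $b(t,x)=0$ for $x\le0$, $b(t,x)=1$ for $0<x<t$, and $b(t,x)=2$ otherwise. The lines $t\mapsto x+b(s,x)(t-s)$, $t\geq s$, are integral curves of $b$. Transporting $\nu$ along them gives an element of $\M_{s,\nu}$, so Proposition \ref{Prop-lin} yields an entire flow. The curves $t\mapsto\delta_{\max(t-\varepsilon,0)}$ lie in $\M_{0,\delta_0}$. As $\varepsilon\downarrow0$ they converge to $t\mapsto\delta_t$, which is not a solution because $b(t,t)=2$ for $t>0$. Hence $\M_{0,\delta_0}$ is not compact in any of the topologies of Remark \ref{Rem-compact}.
\end{exa}

\subsection{Nonlinear equations}
\subsubsection{Global dependence}
Let $\mathcal{S}_0\subseteq\SP$ be arbitrary, and let the coefficients be Borel in $x$.

\medskip\noindent
\textbf{Assumption B.} The bound \eqref{Bound} holds for $\zeta\in\mathcal{S}_0$.

\begin{prop}\label{Prop-nonlin}
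Both assertions of Proposition \ref{Prop-lin} hold under Assumption B.
\end{prop}
\begin{proof}
The proof of Proposition \ref{Prop-lin} used only \eqref{Bound}.
\end{proof}

Assumption B follows from the bound (B1.i) of \cite{Re22}. The continuity conditions (B1.ii) and (B1.iii) of that paper are no longer required. Combining Proposition \ref{Prop-nonlin} with an existence theorem gives an unconditional result. Let $\mathcal{P}_4$ be the set of probability measures with finite fourth moment.

\begin{kor}
Let $\beta:[0,\infty)\times\R^{2d}\to\R^d$ and $\sigma:[0,\infty)\times\R^{2d}\to\R^{d\times d}$ be Borel, with $|\beta(t,x,y)|+|\sigma(t,x,y)|\le C(1+|x|)$. For $\zeta\in\mathcal{S}_0=\mathcal{P}$, put
\[
b(t,\zeta,x):=\int\beta(t,x,y)\,d\zeta(y),\qquad\Sigma(t,\zeta,x):=\int\sigma(t,x,y)\,d\zeta(y),\qquad a:=\tfrac12\Sigma\Sigma^{\mathsf T}.
\]
Assume $a\ge c\,\mathrm{Id}$ for a constant $c>0$. Then \eqref{FPK} has a flow $\{\mu^{s,\nu}\}_{(s,\nu)\in[0,T)\times\mathcal{P}_4}$ of $\mathcal{P}_4$-valued solutions.
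\end{kor}
\begin{proof}
By Mishura and Veretennikov \cite[Thm.~1]{MV}, under these growth and nondegeneracy assumptions the equation
\[
dX_t=b(t,\mathrm{Law}(X_t),X_t)\,dt+\Sigma(t,\mathrm{Law}(X_t),X_t)\,dW_t
\]
has a weak solution for every initial law in $\mathcal{P}_4$. By a time shift and It\^o's formula, $\M_{s,\nu}$ contains a $\mathcal{P}$-valued solution whenever $\nu\in\mathcal{P}_4$.

Let $\mu\in\M_{s,\nu}$ be any $\mathcal{P}$-valued solution, and let $\psi:=1+|x|^4$. Then $\mathcal{L}_{t,\zeta}\psi\le C'\psi$ for a constant $C'>0$. Choose a concave nondecreasing $\theta\in C^2([0,\infty))$ with $\theta(r)=r$ on $[0,1]$ which is constant on $[2,\infty)$, and put $\psi_N:=N\theta(\psi/N)$. This function differs from an element of $C_c^2(\R^d)$ by a constant, so it may be used in Definition \ref{Def-sol}(ii). Concavity gives $\mathcal{L}_{t,\zeta}\psi_N\le C'\theta'(\psi/N)\psi\le C'\psi_N$. By the lemmas of Gronwall and Fatou, $\int\psi\,d\mu_t\le e^{C'T}\int\psi\,d\nu$.

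Thus, for $\mathcal{K}=\mathcal{P}_4$, every $\nu\in\mathcal{P}_4$ is admissible and \eqref{Lyap} holds. Assumption B is clear, so Proposition \ref{Prop-nonlin} applies.
\end{proof}

\subsubsection{Nemytskii-type coefficients}
Let $\mathcal{S}_0$ consist of the measures $\zeta=\rho\,dx$ in $\SP$. Put $a(t,\zeta,x)=\bar a(t,\rho(x),x)$ and $b(t,\zeta,x)=\bar b(t,\rho(x),x)$, where $\bar a$ and $\bar b$ are Borel on $(0,T)\times[0,\infty)\times\R^d$. Here $\rho(x)$ is the limit of the averages of the density over small balls around $x$ if this limit exists and is finite, and is $0$ otherwise. Then \eqref{FPK} reads
\[
\partial_t\rho=\sum_{i,j}\partial_{ij}\big(\bar a_{ij}(t,\rho,x)\rho\big)-\sum_i\partial_i\big(\bar b_i(t,\rho,x)\rho\big).
\]

\begin{prop}\label{Prop-Nem}
Let $\kappa_R\in L^1(0,T)$ for each $R>0$.
\begin{enumerate}
\item[(i)] Suppose $|\bar a(t,r,x)|+|\bar b(t,r,x)|\le\kappa_R(t)$ for all $R$, $t$, $r\ge0$ and $x\in B_R$. Then there is a flow with respect to $\M$.
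\item[(ii)] Suppose instead that $r\big(|\bar a(t,r,x)|+|\bar b(t,r,x)|\big)\le\kappa_R(t)(1+r^m)$ for some $m\geq1$. Let $M:(0,T)\to[0,\infty)$ satisfy $\kappa_RM^m\in L^1(0,T)$ for all $R$. Then there is a flow with respect to the family of all solutions with $\|\rho_t\|_{L^m}\le M(t)$ for a.e.\ $t$.
\end{enumerate}
\end{prop}
\begin{proof}
In (i), Assumption B holds. In (ii), apply Theorem \ref{Thm-2} with $\mathcal{C}_t=\{\rho\,dx\in\SP:\|\rho\|_{L^m}\le M(t)\}$. On this set $\Gamma_R(t,\cdot)\le\kappa_R(t)\big(\mathrm{vol}(B_R)+M(t)^m\big)$.
\end{proof}

Part (i) keeps only the last of the four conditions (N1.i)--(N1.iv) of \cite{Re22}. The diffusion matrix may now depend on the density and may degenerate, and no continuity in $r$ or $x$ is needed. Part (ii) includes porous medium equations with measurable coefficients.

\section{An equation without a flow}
We show that neither (R) in Theorem \ref{Thm-1} nor \eqref{UI} in Theorem \ref{Thm-2} can be omitted. Let $T=1$, $d=2$, $a=0$ and $\mathcal{S}_0=\SP$.

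\begin{prop}\label{Prop-counter}
There is a Borel map $b:(0,1)\times\SP\times\R^2\to\R^2$, bounded on $[\delta,1)\times\SP\times\R^2$ for each $\delta>0$ and satisfying
\[
\int_{\R^2}|b(t,\zeta,x)|\,d\zeta(x)\le\frac5t\qquad\text{for all }t,\zeta,
\]
such that $\M_{s,\nu}\neq\emptyset$ for all $(s,\nu)\in[0,1)\times\SP$, but there is no flow with respect to $\M$.
\end{prop}

In the example, a solution makes infinitely many binary choices near $t=0$. Definition \ref{Def-sol}(i) restricts these choices in a way which depends on all digits of the initial position. When a choice is made, however, the current state retains only finitely many of these digits.

We first describe the restriction. For a finite binary word $w$ of length $|w|$, put
\[
\varepsilon(w):=2^{-\#\{j\,:\,w_j=1\}},\qquad k(w):=\Big\lfloor\sum_{j\le|w|:\,w_j=0}\varepsilon(w_1\dots w_{j-1})\Big\rfloor.
\]
For $p\in\{0,1\}^{\mathbb{N}}$ and $n\geq1$, write $p^n:=p_1\dots p_{n-1}$. Call $c\in\{0,1\}^{\mathbb{N}}$ \textit{affordable for} $p$ if
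\[
\sum_{n:\,c_n=0}\varepsilon(p^n)<\infty\qquad\text{and}\qquad\#\{n:c_n=1,\ k(p^n)\le K\}<\infty\quad\text{for every }K.
\]

\begin{lem}\label{Lem-afford}
For every $p$, some sequence is affordable for $p$, but $p$ itself is not.
\end{lem}
\begin{proof}
Let $E:=\sum_{n:\,p_n=0}\varepsilon(p^n)$. If $E=\infty$, then $p$ is not affordable. Moreover $k(p^n)\to\infty$, so $(1,1,\dots)$ is affordable.

Let $E<\infty$. Since $\sum_{n:\,p_n=1}\varepsilon(p^n)\le2$, the sequence $(0,0,\dots)$ is affordable. The sequence $p$ has infinitely many ones, since otherwise $E$ would contain infinitely many equal positive terms. As $k(p^n)\le E$ for all $n$, $p$ is not affordable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-counter}]
\textit{Step 1: a bounded vector field.} Let $h_n:=4^{-n}$, so the intervals $[h_n,4h_n)$, $n\ge1$, partition $(0,1)$. For a word $w$ of length $n-1$, put
\[
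x_w:=3\sum_{j<n}w_j4^{-j},\qquad J_w:=[x_w,x_w+4h_n].
\]
For fixed $n$ these intervals are disjoint, and $J_{w0},J_{w1}\subseteq J_w$. They define a Cantor set, whose points are $x_p:=\lim_nx_{p^n}$, $p\in\{0,1\}^{\mathbb{N}}$. On $Z:=[0,1]\times[-1,1]$ define
\[
v(t,z):=\begin{cases}
(-4,0),&t\in[h_n,2h_n),\ z_1\in J_w\setminus\{x_w\}\text{ for some $w$ with }|w|=n-1,\\
(0,1),&t\in[2h_n,3h_n),\ 0\le z_2<h_n,\\
(0,-1),&t\in[2h_n,3h_n),\ -h_n<z_2<0,\\
(0,-\operatorname{sgn}z_2),&t\in[3h_n,4h_n),\ 0<|z_2|\le h_n,\\
(0,0),&\text{otherwise.}
\end{cases}
\]
By an integral curve we mean a Lipschitz curve in $Z$ with $\dot z=v(t,z)$ a.e. The two coordinates evolve independently. From any point at a time $s>0$ there is an integral curve: on each of the finitely many remaining time intervals in the definition, move with constant velocity until $v$ vanishes.

We claim that the integral curves with $z(0)=(x_p,0)$ are exactly the following. On $[h_n,2h_n]$, the first coordinate moves from $x_{p^{n+1}}$ to $x_{p^n}$ with speed $4$ and then rests, while $z_2=0$. On $[2h_n,4h_n)$,
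\begin{equation}\label{tent}
z(t)=\big(x_{p^n},\ (2c_n-1)(h_n-|t-3h_n|)\big).
\end{equation}
Here $c\in\{0,1\}^{\mathbb{N}}$ is arbitrary. We call it the \textit{choice sequence} of the curve.

These are clearly integral curves. Conversely, let $z$ be any integral curve with $z(0)=(x_p,0)$. Then $z_1$ is nonincreasing. Before time $4h_n$ it cannot drop below $x_{p^n}$, because $v_1$ vanishes immediately to the left of this point. So it stays in $J_{p^n}$ until then, and it reaches $x_{p^n}$ by time $2h_n$. Also, $v_2=0$ for $|z_2|>h_n$ and $t<4h_n$. Hence $|z_2(3h_n)|\le h_n$, and $z_2$ returns to $0$ by time $4h_n$. Since $4h_{n+1}=h_n$, this gives $z_2=0$ on $[h_n,2h_n]$ for every $n$. On $(2h_n,3h_n)$ we have $|z_2|<h_n$. The zero set of $z_2$ in this interval is null, because $\dot z_2=0$ a.e.\ on it while $v_2=1$. Therefore $\frac{d}{dt}|z_2|=1$ a.e.\ there, and \eqref{tent} follows.

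Every other initial point at time $0$ also has an integral curve. If $z_1(0)$ is outside the Cantor set, the first coordinate can be kept constant for small $t$. If $z_2(0)\ne0$, the same is true of the second. Any remaining coordinate is chosen as above.

\textit{Step 2: the drift.} For $k\ge0$, let $\sigma_k$ be the uniform probability measure on the circle $S_k:=\{|x|=k+2\}$. These circles do not meet $Z$. Put
\[
m_z:=\tfrac12\delta_z+\sum_{k\ge0}2^{-k-2}\sigma_k\quad(z\in Z),\qquad V_k(x):=2^{k+2}\,\mathbf{1}_{S_k}(x)\,\frac{(-x_2,x_1)}{k+2}.
\]
The map $z\mapsto m_z$ is a homeomorphism onto a compact set $\mathcal{S}_*\subseteq\SP$. Since $V_k$ is tangent to $S_k$ and has constant length on it,
\begin{equation}\label{rot}
\int|V_k|\,dm_z=1,\qquad\int V_k\cdot\nabla\varphi\,dm_z=0\quad\text{for all }\varphi\in C_c^2(\R^2).
\end{equation}
If $t\in[2h_n,3h_n)$ and $z_1=x_w$ with $|w|=n-1$, set
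\[
W(t,z,\cdot):=\begin{cases}h_n^{-1}V_{k(w)},&0<z_2<h_n,\\ h_n^{-1}\varepsilon(w)V_0,&-h_n<z_2<0.\end{cases}
\]
In all other cases set $W(t,z,\cdot):=0$. Finally, define
\[
b(t,m_z,x):=v(t,z)\mathbf{1}_Z(x)+W(t,z,x),\qquad b(t,\zeta,x):=0\quad\text{for }\zeta\notin\mathcal{S}_*.
\]
This map is Borel. It is bounded for $t\ge\delta$, since only finitely many words are involved there. By \eqref{rot}, $\int|b(t,\zeta,\cdot)|\,d\zeta\le2+3/t\le5/t$.

\textit{Step 3: the solutions.} If $\nu\notin\mathcal{S}_*$, the constant curve is a solution. A solution starting in $\mathcal{S}_*$ stays there. Otherwise it would be constant on a component of the open set $\{t:\mu_t\notin\mathcal{S}_*\}$, and this constant would be its value at the left endpoint, which lies in $\mathcal{S}_*$. So such a solution has the form $\mu_t=m_{z(t)}$.

By \eqref{rot}, a curve $m_{z(t)}$ is a solution if and only if $z$ is an integral curve of $v$ and
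\begin{equation}\label{cost}
\int_s^1\int_{B_R}|W(t,z(t),x)|\,dm_{z(t)}(x)\,dt<\infty\qquad\text{for all }R>2.
\end{equation}
For necessity, use test functions which equal $x_1$ or $x_2$ near $Z$. Sufficiency follows from the chain rule.

Condition \eqref{cost} is automatic if $s>0$. It also holds for the curves at the end of Step 1, since $W$ vanishes along them for small $t$. For the curve from $(x_p,0)$ with choice sequence $c$, the integral in \eqref{cost} equals
\[
\sum_{n:\,c_n=0}\varepsilon(p^n)+\#\{n:c_n=1,\ k(p^n)+2<R\}.
\]
So this curve gives a solution if and only if $c$ is affordable for $p$. By Lemma \ref{Lem-afford}, all sets $\M_{s,\nu}$ are nonempty.

\textit{Step 4: there is no flow.} Suppose $\{\mu^{s,\nu}\}$ is a flow. For a word $w$ of length $n-1$, consider the selected solution $m_{z(t)}$ which starts from $m_{(x_w,0)}$ at time $2h_n$. Put $\chi(w):=1$ if $z_2(3h_n)>0$, and $\chi(w):=0$ otherwise. Define $p$ recursively by $p_n:=\chi(p^n)$.

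Let $c$ be the choice sequence of the selected solution which starts from $m_{(x_p,0)}$ at time $0$. By \eqref{tent}, this solution equals $m_{(x_{p^n},0)}$ at time $2h_n$. So \eqref{Flow} gives $c_n=\chi(p^n)=p_n$ for all $n$. By Step 3, $p$ is affordable for $p$, which contradicts Lemma \ref{Lem-afford}.
\end{proof}

\end{document}
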